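# Dressed Impedance Formalism for Calculating Exchange and $ZZ$ Coupling Rates of Transmon Qubits Beyond the Dispersive Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Designing a superconducting processor requires accurate predictions of the exchange coupling rate $J$ and the $ZZ$ crosstalk rate $\zeta$ between transmon qubits. Impedance formulas supply these rates without an electromagnetic eigenmode decomposition. However, the existing formulas are complete only to leading order in the qubit-mode coupling $g$, and they come without error estimates. This work removes both restrictions for lossless reciprocal networks, keeping the full cosine potentials and all counter-rotating terms. We show that when each transmon is dressed by its own input impedance, $J$ and $\zeta$ obey compact formulas in the transfer impedance that hold to all orders in the local couplings. We bound their remainders uniformly in the number of modes. In the dispersive regime, the error falls from $O(g^4)$ to $O(g^6)$ for $J$, and from $O(g^6)$ to $O(g^8)$ for $\zeta$. We then treat any number of transmons at any coupling strength. Given the capacitance matrix and any resonances inside the energy window of interest, $m$ impedance samples determine the levels in that window with an explicit error bound proportional to $e^{-2\sqrt m}$. We also prove that this rate is optimal up to the constant in the exponent. We check the formulas on circuits that can be solved analytically.

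## I. Introduction

Most superconducting quantum processors are built from transmon qubits that interact through a shared microwave structure [1,2]. As gate errors fall, the models used to design this structure must resolve smaller effects while remaining affordable for large devices.

Two quantities are especially important. The exchange coupling rate sets the speed of two-qubit gates, and the $ZZ$ rate sets the conditional phase accumulated by idle qubits. Couplers are often designed so that several contributions to the $ZZ$ rate cancel [3], which makes higher-order terms relevant. Both rates also receive contributions from every electromagnetic (EM) mode of the device.

One group of methods constructs a multimode Hamiltonian by circuit synthesis or eigenmode analysis [4–8]. These methods can describe strong coupling, but a calculation must truncate the set of modes. Recent extraction methods for large processors treat the qubits as linear resonators [9].

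A second group eliminates the modes in favor of the port impedance. Solgun *et al.* derived such a formula for $J$ [10], and Labarca *et al.* extended it to nonreciprocal networks [11]. Khan and Roth obtained a formula that uses exact transmon matrix elements and remains accurate at large qubit detunings [12]. Gigon *et al.* have since derived divergence-free dispersive models for general qudits and environments [13]. All of these are weak-coupling reductions. For the $ZZ$ rate, Solgun and Srinivasan gave an impedance formula based on a quartic expansion of the junction potentials [14]. They also correct the anharmonicity using the input impedance, which is the closest precedent for the dressing used here. To our knowledge, none of these works bounds its error relative to the exact nonlinear multimode circuit.

In this work, we obtain three results for that circuit.

1. A dressed version of the formula of [12] gives $J$ with an error of third order in the transfer impedance, however strongly each qubit couples to its own surroundings.
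2. A companion formula gives $\zeta$ with an error of fourth order in the transfer impedance.
3. With no coupling assumed small, $O(\log^2(1/\epsilon))$ impedance samples give the rates to accuracy $\epsilon$. This many samples are necessary in general.

Several ingredients come from other fields. With bare qubits, our $ZZ$ formula has the form of the van der Waals energy of excited atoms [15,16], and our level shift formula has the Casimir–Polder form [17]. For linear junctions, the dressing reduces to the slope parameters of filter theory [18]. The sampling method uses Loewner matrices [19], a standard Blaschke product estimate [20], and geometrically spaced nodes in the manner of Newman [21]. Error bounds for reduced environments are also known for finite-time bosonic dynamics [22] and for fermionic ground states [23]. Our contributions are the dressed formulas with their remainder bounds, and the matching sample bounds for excited levels of a Josephson circuit.

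Section II derives the results, Section III applies them to solvable circuits, and Section IV gives our conclusions. The longer estimates are proved in Appendices A–C.

## II. Formulation

We specify the model in Section II A. We then derive the exchange rate in Section II B and the $ZZ$ rate in Section II C. Section II D treats arbitrary coupling strengths.

### A. Impedance Description of the Circuit

We set $\hbar=1$ and use the $e^{-i\omega t}$ convention. Consider $N$ junctions connected to the ports of a lossless reciprocal network that is capacitive at dc. Its impedance matrix has the Foster form

$$
S(\omega)\equiv-i\omega Z(\omega)=C^{-1}-\sum_k r_kr_k^T\frac{\omega^2}{\omega_k^2-\omega^2}. \tag{1}
$$

Here, $C$ is positive definite, the $r_k$ are real vectors with entries $r_{lk}$, and $\omega_k\ge\omega_{\min}>0$. At real frequencies, $S=\omega\,\mathrm{Im}Z$. The number of modes is finite, as it is for any meshed device. None of our constants depends on this number or on the highest mode frequency.

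With junction charges $\hat Q_l=2e\hat n_l$ and zero offset charges, the circuit Hamiltonian is [5,13]

$$
\hat H=\tfrac12\hat Q^TC^{-1}\hat Q+\sum_lE_{Jl}(1-\cos\hat\varphi_l)+\sum_k\omega_k\Big(\hat a_k+\frac{r_k\cdot\hat Q}{\sqrt{2\omega_k}}\Big)^\dagger\Big(\hat a_k+\frac{r_k\cdot\hat Q}{\sqrt{2\omega_k}}\Big). \tag{2}
$$

Every term is nonnegative and the spectrum is discrete. Since $\hat H$ is real in the charge and Fock basis, we take its eigenvectors to be real. Two factorizations of the residues in (1) differ only by rotations among oscillators of equal frequency and by decoupled oscillators. Hence, $Z$ and the $E_{Jl}$ fix the physical levels.

We will use two facts from analytic perturbation theory [24, Ch. VII]. They apply because the quadratic forms of (2) have a common domain, have compact resolvent, and are polynomial in $C^{-1}$, $r_k$, and $E_{Jl}$. First, along a real analytic path, the eigenvalues and eigenvectors can be chosen analytic. Second, power sums over an isolated group of eigenvalues are analytic in all the parameters.

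In this notation, the main result of [12] is

$$
J_{\rm KR}=\tfrac12Q^{(1)}_{01}Q^{(2)}_{01}\big[S_{12}(\nu^{(1)}_{10})+S_{12}(\nu^{(2)}_{10})\big], \tag{3}
$$

where $Q^{(l)}_{ca}$ and $\nu^{(l)}_{ca}=\varepsilon_c^{(l)}-\varepsilon_a^{(l)}$ are the charge matrix elements and transition frequencies of the bare transmons. For detuned qubits, an exchange coefficient depends on the basis chosen for the effective Hamiltonian. We therefore work with observables. We define $J$ as half the level splitting on resonance, and $\zeta=E_{11}-E_{10}-E_{01}+E_{00}$ off resonance.

### B. Qubit-Qubit Exchange Coupling Rate

Let $N=2$, and let $\hat h_l$ be the Hamiltonian (2) of junction $l$ alone, connected to the one-port impedance $Z_{ll}$. We call this system the dressed transmon and mark its exact matrix elements and transition frequencies with tildes. Label 0 denotes its ground state and label 1 its excited qubit state. Each $\hat h_l$ commutes with the parity operation that reverses all of its charges and fluxes.

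We connect the two dressed transmons to the actual device by replacing $Z_{12}$ with $tZ_{12}$ for $|t|\le1$. To realize this impedance, we give each mode two oscillators, $\hat a_k$ and $\hat b_k$, with coupling vectors $(r_{1k},tr_{2k})$ and $(0,\sqrt{1-t^2}\,r_{2k})$. Then (2) becomes exactly

$$
\hat H_t=\hat h_1+\hat h_2+t\,\hat Q_2\hat V+\big(\sqrt{1-t^2}-1\big)\hat Q_2\hat V', \tag{4}
$$

$$
\hat V=(C^{-1})_{12}\hat Q_1+\sum_kr_{2k}(\hat q_k+r_{1k}\hat Q_1),\qquad \hat V'=\sum_k\gamma_k(\hat b_k+\hat b_k^\dagger), \tag{5}
$$

where $\hat q_k=\sqrt{\omega_k/2}\,(\hat a_k+\hat a_k^\dagger)$ and $\gamma_k=r_{2k}\sqrt{\omega_k/2}$. The operator $\hat V$ is the open-circuit voltage at port 2.

Because the network is linear, the oscillators obey

$$
[\hat h_1,[\hat h_1,\hat q_k]]=\omega_k^2(\hat q_k+r_{1k}\hat Q_1) \tag{6}
$$

for any junction potential. We take a matrix element of (6) between exact eigenstates of $\hat h_1$ whose energies differ by $\nu\ne\pm\omega_k$. Substituting into (5) gives

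$$
\tilde V_{ca}=S_{12}(\nu)\,\tilde Q^{(1)}_{ca}. \tag{7}
$$

Now suppose that $|a,b\rangle$ and $|a',b'\rangle$ span a twofold level of $\hat H_0$, with $\tilde\nu=\tilde\nu^{(1)}_{aa'}=\tilde\nu^{(2)}_{b'b}>0$. The diagonal elements of $\hat Q_2\hat V$ vanish by parity. To first order in $t$, the level therefore splits by $2|tJ_D|$, where

$$
\boxed{J_D=\tilde Q^{(1)}_{aa'}\,\tilde Q^{(2)}_{bb'}\;\tilde\nu\,\mathrm{Im}Z_{12}(\tilde\nu).} \tag{8}
$$

This covers the $10\leftrightarrow01$ exchange as well as higher resonances such as $11\leftrightarrow20$.

To state the accuracy of (8) at $t=1$, we need a nonresonance condition. We call a level $E$ of $\hat H_0$ *$\Delta$-isolated* if it is at distance at least $\Delta$ from

- every other level of $\hat H_0$, and
- every level of $\hat H_0$ plus one or more mode frequencies $\omega_k$, with repetitions allowed.

Let $E_*$ be an upper bound on the levels considered and let $E_\Sigma=E_{J1}+E_{J2}$. We reduce $\Delta$ if necessary so that $\Delta\le\min(E_*,E_\Sigma)$. The size of the transfer impedance is measured by

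$$
\tau=\frac{E_\Sigma^2}{\Delta^2}\Big(1+\frac{E_*}{\omega_{\min}}\Big)\sum_k\frac{2e^2|r_{1k}r_{2k}|}{\omega_k}+\frac{E_*}{\Delta}|\kappa|,\qquad \kappa=\frac{(C^{-1})_{12}}{\sqrt{(C^{-1})_{11}(C^{-1})_{22}}}. \tag{9}
$$

Only the products $r_{1k}r_{2k}$ appear, so a mode may couple strongly to one of the qubits.

**Result 1.** *If the twofold level is $\Delta$-isolated and $\tau\le48^{-2}$, then its exact half-splitting $J$ in the circuit (2) satisfies*

$$
|J^2-J_D^2|\le c\,\Delta^2\tau^4, \tag{10}
$$

*where $c$ is an absolute constant.*

Appendix A proves this bound. It also shows that the minimum splitting of the avoided crossing obeys an estimate of the same order.

To compare with (3), we scale $r_kr_k^T$ and $(C^{-1})_{12}$ by a common factor proportional to $g^2$, with $\Delta$ bounded below. Then $\tau=O(g^2)$, and away from zeros of $Z_{12}$, (10) gives $J=|J_D|+O(g^6)$. The error of (3) is in general of order $g^4$, as Section III A illustrates.

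Reaching this accuracy requires the dressed data only through order $g^2$, and these can be found without any eigenmodes. Define

$$
\Gamma(\nu)\equiv\frac12\sum_k\frac{r_kr_k^T\,\nu}{\nu+\omega_k}=\frac1\pi\int_0^\infty\frac{\nu\,[S(i\xi)-S(0)]}{\nu^2+\xi^2}\,d\xi+\theta(-\nu)[S(\nu)-S(0)], \tag{11}
$$

where $\theta$ is the unit step function. The equality follows mode by mode from

$$
\int_0^\infty\frac{\xi^2\,d\xi}{(\xi^2+\nu^2)(\xi^2+\omega_k^2)}=\frac{\pi}{2(|\nu|+\omega_k)}.
$$

For transmon $l$, we use the entry $\Gamma_{ll}$ and the bare charging energy $e^2(C^{-1})_{ll}/2$, and we drop the index $l$. Second-order perturbation theory gives

$$
\tilde\varepsilon_a=\varepsilon_a+\Sigma_{aa}+O(g^4),\qquad \Sigma_{da}=\sum_cQ_{dc}Q_{ca}\Gamma(\nu_{ca}). \tag{12}
$$

The dressed state $a$ has amplitude $-r_k\sqrt{\omega_k/2}\,Q_{ca}/(\omega_k+\nu_{ca})$ on the bare state $c$ with one photon in mode $k$. It has amplitude $\Sigma_{da}/\nu_{ad}$ on the bare state $d\neq a$ with no photons. Two-photon amplitudes do not affect $\tilde Q$ at this order. After normalizing the states, we obtain

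$$
\begin{aligned}
\tilde Q_{ab}={}&Q_{ab}\Big\{1-\tfrac12\sum_c\big[Q_{ca}^2\Gamma'(\nu_{ca})+Q_{cb}^2\Gamma'(\nu_{cb})\big]\Big\}+\sum_{d\ne a}\frac{\Sigma_{da}Q_{db}}{\nu_{ad}}+\sum_{d\ne b}\frac{Q_{ad}\Sigma_{db}}{\nu_{bd}}\\
&+\sum_{c,d}Q_{ac}Q_{cd}Q_{db}\frac{\Gamma(\nu_{ca})-\Gamma(\nu_{db})}{\nu_{ca}-\nu_{db}}+O(g^4).
\end{aligned}\tag{13}
$$

The last quotient is read as a derivative when its arguments coincide. Together, (8) and (11)–(13) give $J$ through order $g^4$ from the impedance and bare transmon data alone.

### C. $ZZ$ Crosstalk Rate

Next, let $|a,b\rangle$ be a nondegenerate, $\Delta$-isolated level of $\hat H_0$. We abbreviate $\nu_c=\tilde\nu^{(1)}_{ca}$ and $\mu_d=\tilde\nu^{(2)}_{db}$. The energy shift starts at order $t^2$. It consists of the second-order effect of $\hat Q_2\hat V$ and the expectation value of $-\hat Q_2\hat V'/2$.

The commutator $[\hat h_2,\hat b_k]=-\omega_k\hat b_k-\gamma_k\hat Q_2$ gives $\langle d|\hat b_k|b\rangle=-\gamma_k\tilde Q^{(2)}_{db}/(\omega_k+\mu_d)$. The coefficient of $t^2$ is therefore

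$$
E^{[2]}_{ab}=-\sum_d\big(\tilde Q^{(2)}_{db}\big)^2\Big[\sum_c\frac{\tilde V_{ca}^2}{\nu_c+\mu_d}-\sum_k\frac{\gamma_k^2}{\omega_k+\mu_d}\Big]. \tag{14}
$$

To remove the mode sum, we introduce the response functions of dressed transmon 1 in state $a$,

$$
\chi_{AB}(z)=\sum_c\frac{2\nu_c\tilde A_{ac}\tilde B_{ca}}{\nu_c^2-z^2},\qquad \alpha^{(1)}_a(z)=\chi_{Q_1Q_1}(z). \tag{15}
$$

The charge susceptibility $\alpha^{(2)}_b$ of transmon 2 is defined in the same way.

The sum $m_{kB}=\sum_c2\nu_c(\tilde q_k)_{ac}\tilde B_{ca}$ equals $\langle[\hat B,[\hat h_1,\hat q_k]]\rangle$. It vanishes for $B=Q_1$ and equals $r_{2k}\omega_k^2$ for $B=V$. Matrix elements of (6) give $(\omega_k^2-z^2)\chi_{q_kB}=m_{kB}-\omega_k^2r_{1k}\chi_{Q_1B}$, so that

$$
\chi_{VB}(z)=S_{12}(z)\chi_{Q_1B}(z)+\sum_k\frac{r_{2k}m_{kB}}{\omega_k^2-z^2}. \tag{16}
$$

Using (16) first with $B=Q_1$ and then with $B=V$, we find

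$$
\sum_c\frac{2\nu_c\tilde V_{ca}^2}{\nu_c^2-z^2}-\sum_k\frac{2\omega_k\gamma_k^2}{\omega_k^2-z^2}=S_{12}(z)^2\,\alpha^{(1)}_a(z). \tag{17}
$$

This involves the same weights as the bracket in (14). To connect the two, we use the identity

$$
\frac1{\nu+\mu}=\frac2\pi\int_0^\infty\frac{\nu\mu\,d\xi}{(\nu^2+\xi^2)(\mu^2+\xi^2)}+\theta(-\nu)\frac{2\mu}{\mu^2-\nu^2}+\theta(-\mu)\frac{2\nu}{\nu^2-\mu^2} \tag{18}
$$

for nonzero real $\nu$ and $\mu$. It holds because its first term equals $\mathrm{sgn}(\nu\mu)/(|\nu|+|\mu|)$. This value also shows that the sums in (14) converge absolutely under the integral. Terms with $\nu_c=0$ or $\mu_d=0$ vanish by parity.

We insert (18) into (14), applying (17) to the first and third terms and (7) to the second. We then combine the four computational levels. With $\delta\alpha^{(l)}=\alpha^{(l)}_1-\alpha^{(l)}_0$, the outcome is

$$
\boxed{\begin{aligned}
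\zeta_D={}&-\frac1{2\pi}\int_0^\infty S_{12}(i\xi)^2\,\delta\alpha^{(1)}(i\xi)\,\delta\alpha^{(2)}(i\xi)\,d\xi\\
&-\Big[\sum_{c:\ \tilde\nu^{(1)}_{1c}>0}\big(\tilde Q^{(1)}_{1c}\big)^2S_{12}\big(\tilde\nu^{(1)}_{1c}\big)^2\,\delta\alpha^{(2)}\big(\tilde\nu^{(1)}_{1c}\big)+(1\leftrightarrow2)\Big].
\end{aligned}}\tag{19}
$$

Here, $(1\leftrightarrow2)$ exchanges the two transmons. If the qubit state is the lowest excitation of $\hat h_l$, the sum contains only $c=0$. If downward frequencies of the two transmons coincide, the two singular terms are first combined as in (18), which gives a finite value.

**Result 2.** *If the four computational levels of $\hat H_0$ are nondegenerate and $\Delta$-isolated, and $\tau\le48^{-2}$, then*

$$
|\zeta-\zeta_D|\le c\,\Delta\tau^4. \tag{20}
$$

The proof is in Appendix A. In the dispersive regime, this error is $O(g^8)$. Thus, through order $g^6$, the $ZZ$ rate is fixed by $Z_{12}$ and two single-junction problems. If bare transmon data are used in (19), it gives the complete $g^4$ term for any anharmonicity.

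### D. Arbitrary Coupling Strengths

We now allow any $N$, which includes nonlinear tunable couplers, and we assume that no coupling is small. Fix an excitation window $\Omega$ and a frequency $\Lambda>\Omega$.

Consider two networks with the same $C$ and the same modes below $\Lambda$. Their mixture $(1-t)Z_0+tZ_1$ is realized by keeping the higher modes of both networks, with couplings scaled by $\sqrt{1-t}$ and $\sqrt t$. Let $|n\rangle$ be an exact eigenstate of the mixture with $E_n-E_0\le\Omega$, and write $\nu_b=E_b-E_n$.

For a higher mode with coupling $sr_k$, the commutator $[\hat H,\hat a_k]$ gives

$$
\langle b|\hat a_k|n\rangle=-s\sqrt{\omega_k/2}\;\frac{r_k\cdot Q_{bn}}{\omega_k+\nu_b}.
$$

The denominator is positive because $\omega_k\geq\Lambda>\Omega$. The Hellmann–Feynman theorem then gives

$$
\partial_sE_n=\big\langle(r_k\cdot\hat Q)\hat q_k+s(r_k\cdot\hat Q)^2\big\rangle=s\sum_b(r_k\cdot Q_{bn})^2\frac{\nu_b}{\omega_k+\nu_b}.
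$$

Summing over the modes yields the exact relation

$$
\frac{dE_n}{dt}=\sum_bQ_{bn}^T\,\delta\Gamma(\nu_b)\,Q_{bn}, \tag{21}
$$

where $\delta\Gamma$ is (11) with $S-S(0)$ replaced by $\delta S=S_1-S_0$. At a level crossing, (21) holds on each analytic branch. The higher modes therefore influence these levels only through the impedance on $[0,\Omega]$ and on the imaginary axis, where they have no poles.

This observation tells us where to sample. We keep $C$ and any modes below $\Lambda$ as they are. The rest of (1) is $-xF(x)$, where $x=\omega^2$ and

$$
F(x)=\sum_{\omega_k\ge\Lambda}\frac{r_kr_k^T}{\omega_k^2-x}.
$$

A *sample* is the value and first derivative of the impedance matrix at one frequency. We take $m$ samples at

$$
x_j=\Lambda^2-u_j^2,\qquad u_j=u_0\,e^{(2j-1)/\sqrt m},\qquad u_0=\sqrt{\Lambda^2-\Omega^2},\qquad j=1,\dots,m. \tag{22}
$$

Negative $x_j$ correspond to imaginary frequencies. An accidental $x_j=0$ can be avoided by changing $\Omega$ slightly. From the samples we form the block matrices

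$$
\mathbb M_{ij}=\frac{F(x_i)-F(x_j)}{x_i-x_j},\qquad \mathbb K_{ij}=\frac{x_iF(x_i)-x_jF(x_j)}{x_i-x_j},\qquad f_j=F(x_j), \tag{23}
$$

with derivatives on the diagonals. After removing the null space of $\mathbb M$, we replace $F$ by $F_m(x)=f^T(\mathbb K-x\mathbb M)^{-1}f$. Appendix B shows that $F_m$ describes a lossless network with at most $mN$ modes, none of which lies below $\Lambda$. Let $E^{(m)}_n$ be the ordered levels of (2) for this sampled network.

The error bound involves two further device parameters,

$$
K=\Big\|C^{1/2}\sum_{\omega_k\ge\Lambda}r_kr_k^T\,C^{1/2}\Big\|,\qquad \omega_p^2=4e^2\sum_lE_{Jl}(C^{-1})_{ll}.
$$

If the junction self-capacitances $C_{Jl}$ are included in the network, then $\sum_kr_kr_k^T\le S(i\infty)\le\mathrm{diag}(1/C_{Jl})$. Thus, $K$ remains bounded as the mesh is refined.

**Result 3.** *Suppose that $u_0e^{2\sqrt m}\ge2\Lambda$, and define*

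$$
\epsilon_m=\frac{27K\Lambda^2}{\Lambda^2-\Omega^2}\,e^{-2\sqrt m},\qquad \rho_n=(e^{\epsilon_m}-1)\Big(E_n^{(m)}+\frac{\omega_p^2}{\Lambda}\Big). \tag{24}
$$

*(a) If $E_n^{(m)}-E_0^{(m)}+2\rho_n<\Omega$, then the exact level satisfies $|E_n-E_n^{(m)}|\le\rho_n$.*

*(b) Fix a device and a combination $\Theta=\sum_nc_nE_n$ of finitely many nondegenerate levels, with $\sum_nc_n=0$ and $\partial\Theta/\partial E_{J1}\ne0$. Allow unknown additional modes above $\Lambda$ that increase $K$ by at most a fixed positive amount. There is a constant $c'$ such that, for all large $m$, every deterministic method using $m$ samples has worst-case error at least $e^{-c'\sqrt m}$ in $\Theta$, measured in fixed units. This holds even if the sample frequencies are complex and chosen adaptively.*

Parts (a) and (b) are proved in Appendices B and C. By (a), the errors in $J$ and $\zeta$ are at most $\rho_n$ and $4\rho_n$, where $n$ labels the highest level involved.

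Since $\hat Q$ connects only states of opposite parity, the proof of (a) also applies within each parity sector. The window may then be measured from the lowest level of the opposite parity. For two qubits whose transition frequencies lie below the first EM resonance, $\Lambda$ can therefore be placed below that resonance for both $J$ and $\zeta$. No pole of $Z$ needs to be located in this case.

## III. Analytical Results

In this section, we compare the formulas with three circuits whose solutions are available in closed form. To keep the expressions short, we take all couplings and detunings to be small compared with the qubit frequency. The numbers below are values of these expressions, and no simulations were performed.

### A. Resonant Qubits with a Bus Resonator

Two identical qubits couple with strength $g$ to a mode lying $\delta>0$ above them. The antisymmetric qubit state is unshifted, while the symmetric state couples with strength $\sqrt2g$. Hence,

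$$
J=\tfrac14\big(\sqrt{\delta^2+8g^2}-\delta\big)=\frac{g^2}{\delta}-\frac{2g^4}{\delta^3}+\frac{8g^6}{\delta^5}-\cdots. \tag{25}
$$

Equation (3) gives $|J_{\rm KR}|=g^2/\delta$.

A single dressed qubit lies $\tilde\delta=(\delta+\sqrt{\delta^2+4g^2})/2$ below the pole of $Z_{12}$. Its squared charge matrix element is reduced by the factor $\tilde\delta^2/(\tilde\delta^2+g^2)$. Equation (8) then gives

$$
|J_D|=\frac{g^2}{\sqrt{\delta^2+4g^2}}=\frac{g^2}{\delta}-\frac{2g^4}{\delta^3}+\frac{6g^6}{\delta^5}-\cdots, \tag{26}
$$

which matches (25) through order $g^4$, as Result 1 predicts. The relative errors are as follows.

| $g/\delta$ | Eq. (3) | Eq. (8) |
|---|---|---|
| 0.1 | $+2.0\%$ | $-0.02\%$ |
| 0.2 | $+7.4\%$ | $-0.24\%$ |
| 0.5 | $+37\%$ | $-3.4\%$ |

Evaluating (3) at the dressed frequency, without dressing the matrix elements, recovers only half of the $g^4$ term.

### B. Direct Capacitive Coupling with Readout Resonators

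Now let each qubit couple with strength $g$ to its own resonator at detuning $\delta$, and let a small capacitor provide a bare exchange rate $J_0>0$. Diagonalizing the symmetric and antisymmetric sectors gives

$$
J=\frac{J_0}2+\frac{\sqrt{(\delta+J_0)^2+4g^2}-\sqrt{(\delta-J_0)^2+4g^2}}4=\frac{J_0}2\Big(1+\frac{\delta}{\sqrt{\delta^2+4g^2}}\Big)+O(J_0^3). \tag{27}
$$

The leading term equals $J_0\tilde\delta^2/(\tilde\delta^2+g^2)$, which is (8) for every $g/\delta$. Equation (3) returns $J_0$, so its relative error persists as the link becomes weak.

### C. Detuned Qubits with a Bus Resonator

Finally, take bare qubits with frequencies $\nu_l$, detuning $D=\nu_1-\nu_2$, and small anharmonicities $\beta_l$. In the limit considered here, the integral in (19) is negligible and

$$
\delta\alpha^{(l)}(\omega)\approx2\big(Q_{01}^{(l)}\big)^2\Big[\frac1{\nu_l+\beta_l-\omega}-\frac1{\nu_l-\omega}\Big].
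$$

With $J_l=Q_{01}^{(1)}Q_{01}^{(2)}S_{12}(\nu_l)$, this gives

$$
\zeta\approx\frac{2\beta_2J_1^2}{D(D-\beta_2)}+\frac{2\beta_1J_2^2}{D(D+\beta_1)}. \tag{28}
$$

For one bus mode at $\omega_r$, we have $J_l=g_1g_2/d_l$ with $d_l=\nu_l-\omega_r$. Then (28) becomes

$$
\zeta\approx2g_1^2g_2^2\Big[\frac1{d_1^2(D-\beta_2)}-\frac1{d_2^2(D+\beta_1)}+\frac{d_1+d_2}{d_1^2d_2^2}\Big], \tag{29}
$$

which is the familiar fourth-order bus result [25]. A Duffing model built from the single rate (3) replaces both $J_1$ and $J_2$ in (28) by their mean. When $J_1\ne J_2$, it is generally incorrect already at leading order, consistent with the discrepancy found for a single-rate model in [14].

## IV. Conclusion

We showed that dressing each transmon with its input impedance yields formulas for the exchange and $ZZ$ rates that hold to all orders in the local couplings. In the dispersive regime, each formula gains two powers of $g$ over the leading-order theory, and the improved exchange rate needs only impedance and bare transmon data. For arbitrary coupling, we gave a sampled network with an explicit error bound and showed that its convergence rate is optimal up to the constant in the exponent.

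These results have several limits. They assume a lossless reciprocal network. The constants in Results 1 and 2 are very conservative, so those results establish the order of the error and do not give tight error bars. Result 3 assumes exact samples, requires any poles below $\Lambda$, and leaves a reduced quantum model to be diagonalized. Its lower bound concerns predictions from the bare Josephson energies, and calibration to measured qubit frequencies may reduce the number of samples needed. Including loss and testing the formulas on full-wave device models are natural next steps.

## Appendix A: Remainder Estimate

We first show that the levels remain isolated along the path (4), and then bound their derivatives in $t$.

A charge-dependent displacement of the oscillators transforms (2) into

$$
\tfrac12\hat Q^TC^{-1}\hat Q+\sum_k\omega_k\hat a_k^\dagger\hat a_k+\sum_lE_{Jl}\Big[1-\cos\Big(\hat\varphi_l+\sum_k\lambda_{lk}\hat x_k\Big)\Big]. \tag{A1}
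$$

Here, $\lambda_{lk}=er_{lk}\sqrt{2/\omega_k}$, and $\hat x_k=\hat a_k+\hat a_k^\dagger$ after a phase rotation. The sum in (9) is $\ell=\sum_k|\lambda_{1k}\lambda_{2k}|$.

*Isolation.* For each $k$, we may exchange the roles of the two ports in the realization used for (4) without changing the spectrum. We choose the roles so that only the smaller of $|\lambda_{1k}|$ and $|\lambda_{2k}|$ is multiplied by functions of $t$. The coupling vector of either port then differs from its value at $t=0$ by a vector of squared norm at most $2\ell$.

All phases in (A1) commute, so $|\cos(y+y')-\cos y|\le|y'|$ applies. With $\hat N$ the total photon number, we also have $\|\sum_kv_k\hat x_k\psi\|\le2|v|\,\|(\hat N+1)^{1/2}\psi\|$ and $\hat N\le\hat H_0/\omega_{\min}$. For a normalized state, it follows that

$$
|\langle\hat H_t-\hat H_0\rangle|\le2\sqrt{2\ell}\,E_\Sigma\Big(1+\frac{\langle\hat H_0\rangle}{\omega_{\min}}\Big)^{1/2}+|\kappa|\langle\hat H_0\rangle\le4\Delta\sqrt\tau\Big(1+\frac{\langle\hat H_0\rangle}{E_*}\Big). \tag{A2}
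$$

By the min-max principle and $\sqrt\tau\le1/48$, levels up to $2E_*$ move by at most $\Delta/4$. Higher levels stay above $2E_*-\Delta/4$.

Consider the circle of radius $\Delta/2$ about the chosen level $E$. For every $|t|\le1$, it encloses the same number of eigenvalues, either one or two. It stays at least $\Delta/4$ from the spectrum, and from the spectrum shifted by any nonempty sum of mode frequencies. It encloses none of the shifted values. In particular, the enclosed states have no photons in decoupled oscillators, so at $t=1$ they are states of the physical circuit.

*Derivatives.* For $p=1,2$, let $\mathcal F_p$ be the sum of $(E_n-E)^p$ over the enclosed eigenvalues. It depends on mode $k$ only through the $2\times2$ matrix $M_k$ with diagonal entries $\lambda_{lk}^2$ and off-diagonal entry $t\lambda_{1k}\lambda_{2k}$. For $|t|<1$, each $M_k$ that varies with $t$ is positive definite. Factoring it by its square root shows that $\mathcal F_p$ is analytic in its entries. The function $\mathcal F_p$ is also continuous at $t=\pm1$, and it is even in $t$ by the parity of transmon 2.

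Let $\partial_{k\pm}$ denote differentiation in $M_k$ along $v_\pm v_\pm^T$, where $v_\pm=(1,\pm1)^T$. Let $\partial_w$ denote differentiation with respect to an added term $w(C^{-1})_{12}\hat Q_1\hat Q_2$. The path is linear in these variables, and

$$
\frac d{dt}=\sum_k\frac{\lambda_{1k}\lambda_{2k}}2(\partial_{k+}-\partial_{k-})+\partial_w. \tag{A3}
$$

Adding $z^2v_\pm v_\pm^T$ to $M_k$ is equivalent to adding a test oscillator of frequency $\omega_k$ to (A1), with coupling $zv_\pm$. Consider a mixed derivative of order $j\le4$ that contains $n$ factors $\partial_{k\pm}$. It equals $(j-n)!$ times the coefficient of $z_1^2\cdots z_n^2w^{j-n}$ in $\mathcal F_p$ for the system with $n$ test oscillators.

This coefficient is given by the Rayleigh–Schrödinger series. The series is asymptotic to all orders, because each of its terms has finitely many test photons and the Taylor remainders of the cosine are bounded by powers of the test quadratures. In the required coefficient, each test quadrature occurs exactly twice, and each test oscillator starts and ends in its vacuum. Only its states 0 and 1 are therefore visited. We may replace it by a two-level system, with $\hat x\to\sigma_x$, without changing the coefficient.

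After this replacement, the perturbation of the cosines is entire in the $z_i$. Its norm is at most $E_\Sigma(e^{\sum_i|z_i|}-1)$. Take complex parameters with

$$
|z_i|\le\frac{\Delta}{100E_\Sigma},\qquad |w\kappa|\le\frac{\Delta}{100E_*}.
$$

Let $\hat H'$ be $\hat H_t$ plus the test energies, and let $G$ be its resolvent at a point of the circle. Then $\|G\|\le4/\Delta$ and $\|\hat H'G\|\le7E_*/\Delta$. The capacitive perturbation is form bounded by $2|w\kappa|\hat H'$. The full perturbation $\delta\hat H$ therefore satisfies

$$
\big\||G|^{1/2}\,\delta\hat H\,|G|^{1/2}\big\|\le0.17+0.14<\tfrac12. \tag{A4}
$$

No eigenvalue crosses the circle, so $\mathcal F_p$ is holomorphic on this polydisc and $|\mathcal F_p|\le2\Delta^p$. Cauchy's inequalities and (A3) now give

$$
\Big|\frac{d^j\mathcal F_p}{dt^j}\Big|\le2\,j!\,\Delta^p\Big(\frac{10^4E_\Sigma^2\,\ell}{\Delta^2}+\frac{100E_*|\kappa|}{\Delta}\Big)^j\le2\,j!\,\Delta^p(10^4\tau)^j,\qquad j\le4. \tag{A5}
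$$

*Remainders.* For a single level, $\mathcal F_1$ is the energy shift. It is even in $t$, and its $t^2$ coefficient is (14). Taylor's theorem with (A5) then proves (20).

For a pair of levels, $J^2=(2\mathcal F_2-\mathcal F_1^2)/4$. This function is even in $t$ and starts as $J_D^2t^2$. By (A5), its fourth derivative is $O(\Delta^2\tau^4)$. This proves (10).

Finally, suppose that $E_{J2}$ is shifted by $b$, and that the dressed detuning satisfies $|D(b)|\ge\upsilon|b|$ for some $\upsilon>0$. Including a complex $b$ with $|b|\le\Delta/100$ adds less than $0.09$ to (A4). For real $|b|\le\Delta/200$, the same estimates then give

$$
J(b)^2=\tfrac14D(b)^2+J_D^2+O(\Delta\tau^2|b|)+O(\Delta^2\tau^4).
$$

Minimizing over this range changes $J^2$ by $O(\Delta^2\tau^4(1+\upsilon^{-2}))$. Hence, (10) also holds for half the minimum splitting, with $c$ depending on $\upsilon$.

## Appendix B: Error of the Sampled Network

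For the modes with $\omega_k\geq\Lambda$, let $A=\mathrm{diag}(\omega_k^2)$ and let $R$ have rows $r_k^T$. Then $F(x)=R^T(A-x)^{-1}R$. Let $X$ have block columns $(A-x_j)^{-1}R$. The resolvent identity gives $\mathbb M=X^TX$, $\mathbb K=X^TAX$, and $f=X^TR$.

Thus, $F_m$ is obtained by compressing $A$ to the range of $X$. It has the Foster form with at most $mN$ modes, and its poles satisfy $x\ge\Lambda^2$. For $x<\Lambda^2$ and real $v$, completing the square gives

$$
v^T(F-F_m)v=\min_{y\in\mathrm{ran}X}\big\|(A-x)^{1/2}\big[(A-x)^{-1}Rv-y\big]\big\|^2. \tag{B1}
$$

Set $u=\sqrt{\Lambda^2-x}$ and define

$$
B(x)=\prod_{j=1}^m\frac{u-u_j}{u+u_j},\qquad T(x)=\tfrac12\big(B+B^{-1}\big).
$$

The function $T$ is even in $u$, so it is rational in $x$. It is bounded at infinity and has only simple poles, located at the $x_j$. For $x\ge\Lambda^2$, we have $|B|=1$ and $|T|\le1$.

By partial fractions, $y=[1-T(A)/T(x)](A-x)^{-1}Rv$ lies in the range of $X$. Using this vector or $y=0$ in (B1), we get

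$$
0\le F(x)-F_m(x)\le\min\{1,4B(x)^2\}\,F(x). \tag{B2}
$$

Let $h=2/\sqrt m$. For $u_0\le u\le u_0e^{mh}$, the $i$th nearest node is within $(i-\tfrac12)h$ of $u$ on a logarithmic scale. A node at logarithmic distance $d$ contributes the factor $\tanh(d/2)$ to $|B|$. Since $\ln\coth(d/2)\ge2e^{-d}$,

$$
B^2\le\exp\Big[-\frac{2(1-e^{-mh})}{\sinh(h/2)}\Big]\le2e^{-2\sqrt m}. \tag{B3}
$$

The last step uses $1/\sinh y\ge1/y-y/6$ and $\tfrac13+2e^{-2}<\ln2$.

This range of $u$ covers $0\le\omega\le\Omega$. Because $u_0e^{2\sqrt m}\ge2\Lambda$, it also covers $\omega=i\xi$ for $\xi\le\Xi=u_0e^{2\sqrt m}/2$. We use the matrix norm $\|Y\|_C=\|C^{1/2}YC^{1/2}\|$. On both ranges, $\|xF\|_C\le K\Lambda^2/u_0^2$, and so

$$
\|\delta S\|_C\le\eta\equiv\frac{8K\Lambda^2}{u_0^2}e^{-2\sqrt m}.
$$

For $\xi>\Xi$, (B2) gives $\|\delta S(i\xi)\|_C\le K$. Equation (11) then yields

$$
\|\delta\Gamma(\nu)\|_C\le\frac{3\eta}2+\frac{K|\nu|}{\pi\Xi}\qquad\text{for }\nu\ge-\Omega. \tag{B4}
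$$

It remains to sum over the states in (21). Let $p_b=Q_{bn}^TC^{-1}Q_{bn}$. Because all terms of (2) are nonnegative, $\sum_bp_b\le2E_n$. The double commutator $[\hat Q_l,[\hat H,\hat Q_{l'}]]=4e^2\delta_{ll'}E_{Jl}\cos\hat\varphi_l$ gives $\sum_bp_b\nu_b\le\omega_p^2/2$. Since $\nu_b\ge-\Omega$, we also have $\sum_bp_b|\nu_b|\le\omega_p^2/2+4\Omega E_n$. Therefore,

$$
\Big|\frac{dE_n}{dt}\Big|\le Ke^{-2\sqrt m}\Big[\frac{24\Lambda^2E_n}{u_0^2}+\frac{\omega_p^2+8\Omega E_n}{\pi u_0}\Big]\le\epsilon_m\Big(E_n+\frac{\omega_p^2}\Lambda\Big). \tag{B5}
$$

The ordered levels are continuous on $[0,1]$ and piecewise analytic in its interior. We integrate (B5) starting from the sampled network. As long as $E_n-E_0\le\Omega$, both $E_n$ and $E_0$ stay within $\rho_n$ of their initial values. The strict inequality assumed in Result 3(a) then prevents $E_n-E_0$ from reaching $\Omega$, so the estimate holds along the entire path.

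At either endpoint, exciting a decoupled oscillator costs at least $\Lambda>\Omega$. These oscillators do not affect the ordering of the levels in the window, which completes the proof of Result 3(a).

## Appendix C: Lower Bound on the Number of Samples

We construct two networks that have identical samples and different values of $\Theta$.

Let $n=4m+1$ and $h=1/\sqrt n$. We add modes with squared frequencies $y_i=Y^2e^{ih}$ for $i=0,\dots,n$, where $Y$ is large and is chosen below as a function of $m$. These modes couple only to port 1. Their residues are $w(1+s\sigma_i)$, with $|s|\le1$ and $\max_i|\sigma_i|=1$. Taking $w$ to be a small constant divided by $n+1$ respects the allowed increase in $K$.

Run the method on the network with $s=0$, and let $x_1,\dots,x_m$ be the squared frequencies that it samples. Define

$$
P(x)=\prod_{i=0}^n(x-y_i),\qquad q(x)=q_0\prod_{j=1}^m(x-x_j)^2(x-\bar x_j)^2,\qquad \sigma_i=\frac{q(y_i)}{P'(y_i)},
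$$

where $q_0>0$ is chosen so that $\max_i|\sigma_i|=1$. Partial fractions give $\sum_i\sigma_i/(x-y_i)=q(x)/P(x)$. This vanishes to second order at every $x_j$. The method therefore receives the same samples, and returns the same answer, for every $s$.

Since $q\ge0$ on the real axis, $q(-t)/P(-t)$ has a fixed sign for $t>0$. We write $\mathcal G(t)$ for its magnitude. The representation $y^{-1/2}=\pi^{-1}\int_0^\infty t^{-1/2}(y+t)^{-1}dt$ gives

$$
\Big|\sum_i\frac{\sigma_i}{\sqrt{y_i}}\Big|=\frac1\pi\int_0^\infty t^{-1/2}\mathcal G(t)\,dt. \tag{C1}
$$

To bound this from below, note that

$$
\prod_{l\ne i}\frac{y_i+y_l}{|y_i-y_l|}\le\prod_{p\ge1}\coth^2\frac{ph}2\le L\equiv e^{\pi^2/(2h)},
$$

because $\int_0^\infty\ln\coth(x/2)\,dx=\pi^2/4$. For $1\le\vartheta\le1+1/n$, Lagrange interpolation of $q$ at the $n+1$ points $-\vartheta y_j$ then gives

$$
|\sigma_i|\le\vartheta^{n+1}L^2\sum_j\frac{4y_iy_j}{y_i+y_j}\,\mathcal G(\vartheta y_j)\le16L^2\sum_jy_j\,\mathcal G(\vartheta y_j).
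$$

We choose $i$ with $|\sigma_i|=1$ and average over $\vartheta$. The intervals $[y_j,(1+1/n)y_j]$ are disjoint, so $1\le16nL^2\int_0^{2y_n}\mathcal G\,dt$. Combining this with (C1) and $\sqrt{y_n}=Ye^{\sqrt n/2}$, we obtain

$$
\Big|\sum_i\frac{\sigma_i}{\sqrt{y_i}}\Big|\ge\frac{e^{-c_1\sqrt m}}Y \tag{C2}
$$

for an absolute constant $c_1>0$.

We now apply (21) to the path in $s$. For large $Y$, every added frequency $\omega$ and every transition frequency $\nu$ from a level in $\Theta$ satisfy $\omega+\nu\ge\omega/2$. Hence,

$$
\Big|\frac{\nu}{\omega+\nu}-\frac\nu\omega\Big|\le\frac{2\nu^2}{Y^2}.
$$

For such a level $a$, commutators with $\hat H$ give the sum rules

$$
\sum_b\nu_b(Q_1)_{ba}^2=2e^2E_{J1}\langle\cos\hat\varphi_1\rangle_a,\qquad \sum_b\nu_b^2(Q_1)_{ba}^2\le4e^2E_{J1}^2.
$$

The Hellmann–Feynman theorem and $\sum_ac_a=0$ give $\sum_ac_a\langle\cos\hat\varphi_1\rangle_a=-\partial\Theta/\partial E_{J1}$. Therefore,

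$$
\frac{d\Theta}{ds}=-w\Big[e^2E_{J1}\frac{\partial\Theta}{\partial E_{J1}}\sum_i\frac{\sigma_i}{\sqrt{y_i}}+O\Big(\frac n{Y^2}\Big)\Big]. \tag{C3}
$$

In the form (A1), the added modes have $\sum_i\lambda_{1i}^2=O(1/Y)$. By the argument used for (A2), they perturb the Hamiltonian and the junction cosine by $O(Y^{-1/2})$ in the form sense, uniformly in $n$ and $s$. The isolated eigenvectors therefore converge as $Y\to\infty$. It follows that $\partial\Theta/\partial E_{J1}$ converges uniformly to its nonzero value for the original device.

Finally, we take $Y=e^{2c_1\sqrt m}$ in fixed units. For large $m$, (C2) shows that the first term in (C3) dominates and keeps one sign. The values of $\Theta$ at $s=\pm1$ then differ by at least a constant times $e^{-3c_1\sqrt m}/m$. The method gives the same answer for both networks, so its error on one of them is at least half this difference. This proves Result 3(b).
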